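\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\val}[1]{\|#1\|}
\newcommand{\ret}{{\circlearrowleft}}
\newcommand{\knot}{\mathsf{K}}
\newcommand{\some}{\mathsf{E}}
\newcommand{\LK}{\mathcal L_{\knot}}
\newcommand{\LKE}{\mathcal L_{\knot\some}}
\newcommand{\bis}{\rightleftharpoons}
\newcommand{\tangle}{\Diamond^\infty}
\newcommand{\btangle}{\blacklozenge^\infty}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\FOL}{\mathsf{FOL}}

\begin{document}
\title{Knots for spatial reasoning: the bisimulation-invariant monadic logic of the Cantor derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Knots for spatial reasoning}
\institute{}
\maketitle

\begin{abstract}
When $\Diamond$ is read as the Cantor derivative, the $\mu$-calculus misses some bisimulation-invariant first order properties, already on finite spaces. Fern\'andez-Duque and Papafilippou asked whether it has a natural extension that captures the invariant fragment of first order or monadic second order logic. We show that it suffices to add one polyadic modality, the \emph{knot}, to the tangled derivative. Knot logic is exactly the bisimulation-invariant fragment of monadic second order logic over all topological spaces, over $T_0$ spaces, and over all, all path-finite and all finite weakly transitive frames. In the last two cases it is also the invariant fragment of first order logic. It has the finite model property and is \textsc{PSpace}-complete, and no family of invariant connectives of bounded arity can replace the knot.
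\end{abstract}

\section{Introduction}

Modal languages are used in qualitative spatial reasoning because they describe how regions approach one another while remaining decidable. The calculus $\sf RCC8$, for instance, is a fragment of topological modal logic with the universal modality~\cite{WZ}. What such a language leaves out is measured by a characterisation theorem. Over arbitrary Kripke frames, the bisimulation-invariant formulas of first order logic ($\FOL$) are those of modal logic~\cite{vB}, and the invariant formulas of monadic second order logic ($\MSO$) are those of the $\mu$-calculus~\cite{JW}. Both statements also hold over finite frames~\cite{Rosen,CDK}.

These theorems do not pass automatically to the structures that represent space, since more formulas are invariant over a smaller class. Dawar and Otto~\cite{DO} proved that over finite transitive frames the invariant fragments of $\FOL$ and $\MSO$ both equal modal logic with the \emph{tangled derivative} $\tangle$, whose topological theory is developed in~\cite{GH}. For the topological first order language $\mathcal L_t$, which is much weaker than $\MSO$, there is an analogue of van Benthem's theorem due to ten Cate, Gabelaia and Sustretov~\cite{CGS}.

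The Cantor derivative is transitive only on $T_D$ spaces, those in which each point is isolated in its own closure. This excludes many Zariski and Scott topologies, as well as any space with two indistinguishable points. Arbitrary spaces correspond to \emph{weakly transitive} frames. Baltag, Bezhanishvili and Fern\'andez-Duque~\cite{BBF} proved completeness and the finite model property for the $\mu$-calculus in this generality. Fern\'andez-Duque and Papafilippou~\cite{FP} then showed that it reduces to Gougeon's variant $\btangle$ of the tangle, but that over finite frames it is strictly weaker than invariant $\FOL$. They left open whether it can be enriched in a natural way to capture invariant $\FOL$ or $\MSO$, and suggested that hybrid logic might provide the means.

We solve this problem, both for finite frames and for arbitrary spaces. What is missing is the ability to \emph{return} to the point of evaluation. The hybrid formula ${\downarrow}x.\Diamond(\varphi\wedge\Diamond x)$, which expresses this, is not invariant. However, certain combinations of such formulas become invariant when guarded by the negation of a tangle, and we call these \emph{knots}. We prove that modal logic with tangles and knots is exactly invariant $\MSO$ over topological spaces, over $T_0$ spaces, and over all, all path-finite and all finite weakly transitive frames. In the last two cases it is also invariant $\FOL$, so the Dawar--Otto collapse of $\MSO$ to $\FOL$ survives the loss of transitivity. Adding the universal modality gives the same results for global bisimulations. Satisfiability remains in \textsc{PSpace}. Finally, over each of these classes the $\mu$-calculus falls short of knot logic even after all invariant connectives of any fixed arity are added to it.

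The proof has two independent parts. For finite models we use induction on a finite semilattice of $\MSO$ types, an idea taken from the analysis of the tree logic $\sf EF$ by Boja\'nczyk and Walukiewicz~\cite{BW}. For infinite spaces we show that invariant $\MSO$ has the finite model property. Unravelling into a tree of points, as in~\cite{JW,ESV}, is not available here, because it would undo the knots. We unravel a space into a tree of \emph{closures} of points instead. Tree automata make this tree regular, and a regular tree of closures has a large open subspace with a finite quotient.

\subsection*{Layout}
Section~\ref{sec:prelim} fixes our notions of space, bisimulation and sum, and Section~\ref{sec:knots} introduces knots and proves that they are invariant. Section~\ref{sec:finite} translates invariant $\MSO$ into knot logic on models with a finite image. Section~\ref{sec:unravel} shows that such models suffice. Section~\ref{sec:main} contains the characterisation theorem and the results on arity and complexity.

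\section{Preliminaries}\label{sec:prelim}

We treat topological spaces and frames together, using a concrete presentation of the derivative spaces of~\cite{BBF}.

\begin{definition}
A \emph{space} is a possibly empty set $X$ with a topology, whose closure operator we denote by $c$, and with a distinguished set of \emph{reflexive} points. Its \emph{derivative} is given by
\[
x\in dA \iff x\in c(A\setminus\{x\}),\ \text{ or }\ x\in A\text{ and $x$ is reflexive}.
\]
A \emph{topological space} is a space with no reflexive points, so that $d$ is the Cantor derivative.
\end{definition}

The operator $d$ preserves finite unions, $cA=A\cup dA$, and $ddA\subseteq cA$. If $O$ is open then $O\cap cA\subseteq c(O\cap A)$, and likewise for $d$. The derivative of a subspace $Y$ is $A\mapsto Y\cap dA$.

Write $x\sqsubset y$ (`$x$ sees $y$') if $x\in d\{y\}$, write $x\sqsubseteq y$ if $x\in c\{y\}$, and write $x\prec y$ if $x\sqsubseteq y\not\sqsubseteq x$. The relation $\sqsubset$ is \emph{weakly transitive}: $x\sqsubset y\sqsubset z$ implies $x\sqsubset z$ or $x=z$. A \emph{frame} is a space in which each point has a least neighbourhood. In a frame, $dA$ is the set of points that see a point of $A$, and every weakly transitive relation arises in this way from exactly one frame. Finite spaces are frames. As in~\cite{FP}, a frame is \emph{path-finite} if $\prec$ and its converse are well-founded. The \emph{cluster} of $w$ is $C_w=\{v:w\sqsubseteq v\sqsubseteq w\}$.

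Fix a finite set $P$ of atoms. A \emph{model} is a space with a set $\val p$ for each $p\in P$. The \emph{colour} of a point is the set of atoms true at it; we identify a colour $\kappa$ with the conjunction of literals that describes it. Booleans are interpreted as usual and $\val{\Diamond\varphi}=d\val\varphi$. We put $\Box=\neg\Diamond\neg$, $\Diamond^*\varphi=\varphi\vee\Diamond\varphi$ and $\Box^*\varphi=\varphi\wedge\Box\varphi$. The formula $\some\varphi$ holds everywhere if $\val\varphi\neq\varnothing$, and nowhere otherwise. The $\mu$-calculus $\mathcal L_\mu$ extends the language of $\Diamond$ by least and greatest fixed points of positive formulas. For finite nonempty $\Gamma$ it contains the \emph{tangle}
\[
\tangle\Gamma=\nu x.\bigwedge_{\gamma\in\Gamma}\Diamond(\gamma\wedge x),
\]
which denotes the largest $S$ such that $S\subseteq d(\val\gamma\cap S)$ for all $\gamma\in\Gamma$.

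The language $\MSO$ quantifies over points and arbitrary sets of points. Its atomic formulas are $x=y$, $p(x)$, $x\in Y$, $x\in dY$ and, for convenience, $Y=\varnothing$. It can say that a set is open or that a point is reflexive, and over frames it is equivalent to the usual monadic logic of $\sqsubset$. Over frames, $\FOL$ is the first order language with $\sqsubset$, $=$ and the atoms.

\begin{definition}
A \emph{bisimulation} between models $M$ and $N$ is a relation $Z\subseteq M\times N$ such that, whenever $x\mathrel Zy$:
\begin{description}
\item[atoms] $x$ and $y$ have the same colour;
\item[forth] $x\in dA$ implies $y\in d(Z[A])$, for all $A\subseteq M$;
\item[back] $y\in dB$ implies $x\in d(Z^{-1}[B])$, for all $B\subseteq N$.
\end{description}
It is \emph{global} if its domain is $M$ and its range is $N$. We write $M\bis N$ if there is a global bisimulation, and $(M,w)\bis(N,v)$ if there is one relating $w$ to $v$.
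\end{definition}

On frames this is the usual notion. Bisimulations are closed under converse, composition and union. A function is a bisimulation iff it preserves colours and $f^{-1}(dB)=d(f^{-1}B)$ for all $B$; we then call it a \emph{morphism}. The inclusion of an open submodel is a morphism.

For a class $\Omega$ of spaces, an \emph{$\Omega$-model} is a model on a member of $\Omega$. A formula $\varphi(x)$ is \emph{invariant} over $\Omega$ if it has the same truth value at any two points related by a bisimulation between $\Omega$-models. It is \emph{globally invariant} if this holds for global bisimulations.

We use two ways of combining models. One is the disjoint union $N\sqcup M$. The other, $N\lhd M$, places $N$ below $M$. It has the same points, colours and reflexive points as $N\sqcup M$, and its open sets are the open subsets of $M$ and the sets $V\cup M$ with $V$ open in $N$. Both operations are associative, and one summand may carry a distinguished point. Write $\equiv_k$ for agreement of models, or of pointed models, on $\MSO$ formulas of quantifier rank at most $k$. It has finitely many classes.

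\begin{lemma}\label{lem:sums}
Both $\bis$ and $\equiv_k$ are congruences for $\sqcup$ and $\lhd$.
\end{lemma}

\begin{proof}
In either sum, $x\in dA$ is evaluated in the summand containing $x$, except that in $N\lhd M$ it also holds if $x\in N$ and $A\cap M\ne\varnothing$. Hence the union of global bisimulations for the summands is a global bisimulation for the sums. Also, atomic formulas in a sum are determined by atomic formulas in the summands, so winning strategies in the $k$-round Ehrenfeucht--Fra\"iss\'e game for $\MSO$ can be played summand by summand.\qed
\end{proof}

\begin{definition}
The \emph{standard classes} are those of all spaces, topological spaces, $T_0$ topological spaces, frames, path-finite frames, finite frames, and finite topological spaces.
\end{definition}

Each standard class contains the irreflexive one-point space and is closed under subspaces, $\sqcup$ and $\lhd$.

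\section{Knots}\label{sec:knots}

Define the auxiliary \emph{return} modality by
\[
x\in\val{\ret\varphi}\iff x\in d\big(\val\varphi\cap d\{x\}\big).
\]
In a topological space this says that $x$ is a limit point of the set of $\varphi$-points in its own closure. In a frame it says that $x$ sees a $\varphi$-point of its own cluster. It is not invariant: $\ret\top$ holds at a single reflexive point and fails throughout the bisimilar frame $(\mathbb N,<)$. We therefore allow it only in the following context.

\begin{definition}
For a formula $\varphi$ and a finite set $\Gamma$ of formulas, the \emph{knot} is
\[
\knot(\varphi;\Gamma)\ :=\ \varphi\wedge\neg\ret\varphi\wedge\bigwedge_{\gamma\in\Gamma}\ret\gamma\ \wedge\ \neg\tangle(\Gamma\cup\{\varphi\}).
\]
\emph{Knot logic} $\LK$ is given by
\[
\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Diamond\varphi\mid\tangle\Gamma\mid\knot(\varphi;\Gamma),
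\]
and $\LKE$ is its extension by $\some$.
\end{definition}

Since $\some\psi$ is constant on each model, every formula of $\LKE$ is equivalent to a Boolean combination of formulas $\psi$ and $\some\psi$ with $\psi\in\LK$.

\begin{example}\label{ex:spec}
On a $T_D$ space $\ret\varphi$ is always false, so knots add nothing there. In contrast, consider $\operatorname{Spec}\mathbb Z$. It consists of the primes and a generic point, and its nonempty open sets are the cofinite sets containing the generic point. Let $p$ hold just at the generic point. Then $\knot(p;\{\top\})$ holds there. This model has a morphism onto the cluster consisting of an irreflexive $p$-point and a reflexive $\neg p$-point.
\end{example}

Say that a formula is \emph{doubled} in a cluster if it holds at a reflexive point or at two distinct points of that cluster.

\begin{lemma}\label{lem:tangle}
In a path-finite model, $w\vDash\tangle\Gamma$ iff there is $v\sqsupseteq w$ such that every $\gamma\in\Gamma$ is doubled in $C_v$.
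\end{lemma}

\begin{proof}
Given such a $v$, every point of $S=c\{v\}$ sees a $\gamma$-point of $C_v\subseteq S$ for each $\gamma$, so $w\in S\subseteq\val{\tangle\Gamma}$. Conversely, let $v$ be $\prec$-maximal among the points above $w$ that satisfy $\tangle\Gamma$. For each $\gamma$ there are $u,u'$ satisfying $\gamma\wedge\tangle\Gamma$ with $v\sqsubset u\sqsubset u'$. By maximality both lie in $C_v$, so $\gamma$ is doubled there.\qed
\end{proof}

The purpose of the guard is to make the point of evaluation isolated among the points bisimilar to it. Locally, its bisimilarity class then serves as a name for it.

\begin{theorem}\label{thm:sound}
Over all spaces, formulas of $\LK$ are invariant and formulas of $\LKE$ are globally invariant. Both languages translate into $\MSO$, and into $\FOL$ over path-finite frames.
\end{theorem}

\begin{proof}
The translations are given by the definitions and Lemma~\ref{lem:tangle}. The claim about $\LKE$ follows from the one about $\LK$.

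A bisimulation between $M$ and $N$ is also a bisimulation of $M\sqcup N$ with itself, and passing to $M\sqcup N$ does not affect the truth of $\LK$-formulas. So work in a single model $M$, let $\sim$ be its largest bisimulation with itself, and call a set \emph{saturated} if it is a union of $\sim$-classes. We show by induction that formulas define saturated sets. Saturated sets are closed under complement, arbitrary intersection and $d$. This covers the Booleans and $\Diamond$, and also $\tangle$, by transfinite approximation of the greatest fixed point.

Suppose that $x\vDash\knot(\varphi;\Gamma)$, where the arguments define saturated sets. Let $B\subseteq\val\varphi$ be the $\sim$-class of $x$. We claim that $x\notin dB$.

Assume otherwise, and put $O=M\setminus c\{x\}$. As $x\vDash\varphi\wedge\neg\ret\varphi$, the point $x$ is irreflexive and $x\notin d(B\cap d\{x\})$. Hence $x\in d(B\cap O)$. Let $S$ be the least saturated set containing $c\{x\}$, and let $G=\val\gamma$ with $\gamma\in\Gamma\cup\{\varphi\}$. We have $x\in c(G\cap S)$, because $x$ satisfies $\ret\gamma$ or $\gamma$. By saturation $B\subseteq c(G\cap S)$, and as $O$ is open, $B\cap O\subseteq c(G\cap S\cap O)$. It follows that
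\[
c\{x\}\subseteq c(G\cap S\cap O).
\]
Since $c\{x\}$ is disjoint from $O$, this gives $c\{x\}\subseteq d(G\cap S)$, and by saturation $S\subseteq d(G\cap S)$. As $\gamma$ was arbitrary, $x\vDash\tangle(\Gamma\cup\{\varphi\})$, contrary to the guard. The claim is proved.

By saturation, $y\notin dB$ for every $y\in B$. Now $dB=d\{y\}\cup d(B\setminus\{y\})$, and $dd(B\setminus\{y\})\subseteq c(B\setminus\{y\})$ does not contain $y$. Thus for every set $G$ and every $y\in B$,
\[
y\in d(G\cap d\{y\})\iff y\in d(G\cap dB).
\]
If $G$ is saturated, the right side does not depend on the choice of $y\in B$. So all conjuncts of the knot hold throughout $B$.\qed
\end{proof}

\section{Finite images}\label{sec:finite}

Throughout this section, $\Omega$ is a standard class and $\varphi(x)$ is an $\MSO$ formula of rank $k$ that is globally invariant over $\Omega$. An \emph{$\Omega$-image} is a finite model onto which some $\Omega$-model has a surjective morphism. Submodels of $\Omega$-images are $\Omega$-images, as one sees by restricting the morphism to a preimage. The distinction between $\Omega$-images and finite $\Omega$-models matters chiefly for $T_0$ spaces, as in Example~\ref{ex:spec}.

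Consider all models that are globally bisimilar to $\Omega$-models. Let $\approx$ be the least equivalence relation on them that contains $\bis$ and the restriction of $\equiv_k$ to $\Omega$-models. Define $\approx$ on pointed models in the same way. It has the following properties.
\begin{itemize}
\item It has finitely many classes, since each class contains an $\Omega$-model.
\item It is a congruence for $\sqcup$ and $\lhd$. To see this, replace the fixed summand by a globally bisimilar $\Omega$-model and apply Lemma~\ref{lem:sums} to each step of a chain witnessing $\approx$.
\item Equivalent pointed $\Omega$-models agree on $\varphi$. Indeed, once consecutive $\bis$-steps of a chain are composed, all its members are $\Omega$-models.
\end{itemize}
Let $H$ be the set of classes $[M]$ of unpointed models. Since $M\sqcup M\bis M$, it is a finite semilattice with join $[M]\vee[N]=[M\sqcup N]$ and least element $[\varnothing]$.

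For a point $w$ of an $\Omega$-image $M$, consider the submodels $M_w=\{v:w\sqsubseteq v\}$ and $M_w^+=\{v:w\prec v\}$, so that $M_w=C_w\lhd M^+_w$. Put
\[
h(w)=[M_w],\qquad g(w)=[M^+_w].
\]
If $V\subseteq M$ is open, the natural map $\bigsqcup_{v\in V}M_v\to V$ is a surjective morphism, so $[V]=\bigvee_{v\in V}h(v)$. In particular,
\begin{equation}\label{eq:join}
[M]=\bigvee_{v\in M}h(v),\qquad g(w)=\bigvee_{v\succ w}h(v),\qquad w\sqsubseteq v\ \Rightarrow\ h(v)\le h(w).
\end{equation}

The \emph{type} of a finite cluster is the function $a$ that sends a colour to $0$ if it is absent, to $2$ if it is doubled, and to $1$ otherwise. Let $S_a=\{\kappa:a(\kappa)>0\}$, and let $a_w$ be the type of $C_w$. A type $b$ \emph{absorbs} $a$ if $b(\kappa)=2$ for all $\kappa\in S_a$.

\begin{lemma}\label{lem:absorb}
Finite clusters of the same type are globally bisimilar, by the relation of having the same colour. Moreover, let $Z,N$ be finite models and let $D$ be a finite cluster in which every colour occurring in $Z$ is doubled. Then
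\[
(Z\lhd D\lhd N,\,z)\bis(D\lhd N,\,y)
\]
whenever $z\in Z$ and $y\in D$ have the same colour.
\end{lemma}

\begin{proof}
In a cluster of type $a$, a point of colour $\kappa$ sees all colours in $S_a\setminus\{\kappa\}$, and it sees $\kappa$ iff $a(\kappa)=2$. This gives the first claim. For the second, relate each point of $Z\cup D$ to the points of $D$ of its colour, and each point of $N$ to itself. This is a bisimulation because every point of $Z\cup D$ sees all of $N$, and sees in $D$ every colour that occurs in $Z\cup D$.\qed
\end{proof}

For the rest of the section, types are those of clusters of $\Omega$-images. They act on $H$ by $a\cdot[N]=[C\lhd N]$, where $C$ is any cluster of type $a$. Thus $h(w)=a_w\cdot g(w)$.

We will construct formulas $\eta_e\in\LK$ that express $h(w)=e$ in all $\Omega$-images, by induction on $e\in H$. We cannot simply read off the types of clusters, since Lemma~\ref{lem:absorb} shows that they are not invariant. But knots can read the clusters that are not absorbed, and these turn out to be enough.

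Fix $e$ and suppose that $\eta_f$ is available for all $f<e$. Put
\[
\theta=\neg\bigvee_{f<e}\eta_f,\qquad \Gamma_S=\{\theta\wedge\kappa:\kappa\in S\},\qquad \tau_a=\tangle\Gamma_{S_a}.
\]
By~\eqref{eq:join}, $\theta$ is constant on clusters. A $\theta$-point $v$ with $h(v)\le e$ has $h(v)=e$. By Lemma~\ref{lem:tangle}, $w\vDash\tau_a$ iff there is a $\theta$-point $v\sqsupseteq w$ such that $a_v$ absorbs $a$. Call a point $w$ of colour $\kappa$ \emph{tied} if
\[
w\vDash\theta\wedge\neg\tau_{a_w}\quad\text{and}\quad a_w(\kappa)=1.
\]
Finally, for $f\in H$ let $\mathit{up}_f$ be a Boolean combination of the formulas $\Diamond\eta_{f'}$, $f'<e$, saying that $f$ is the join of those $f'$ for which $\Diamond\eta_{f'}$ holds. If $C_w$ is a $\prec$-maximal $\theta$-cluster, then $w\vDash\mathit{up}_f$ iff $g(w)=f$.

\begin{lemma}\label{lem:read}
For each type $a$, colour $\kappa$ with $a(\kappa)=1$, and $f\in H$, there is $\rho_{a,\kappa,f}\in\LK$ with the following property. If $g(w)\le e$, then $w\vDash\rho_{a,\kappa,f}$ iff $w$ is tied and has colour $\kappa$, $a_w=a$, and $g(w)=f$.
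\end{lemma}

\begin{proof}
Let $S=S_a$, and for $\iota\in S$ let $K_\iota=\knot(\theta\wedge\iota;\Gamma_{S\setminus\{\iota\}})$. Then $w\vDash K_\iota$ iff $w\vDash\theta\wedge\iota\wedge\neg\tau_a$, $a_w(\iota)=1$, and all colours of $S$ occur in $C_w$.

Enlarging the set of arguments of a tangle can only shrink its extension. So at points satisfying $K_\kappa$, the formula $\ret\psi$ is equivalent to
\[
R(\psi)=\knot\big(\theta\wedge\kappa;\ \Gamma_{S\setminus\{\kappa\}}\cup\{\psi\}\big).
\]
At such a point $w$, and for $\iota\in S\setminus\{\kappa\}$, the formula $R(K_\iota)$ says that $a_w(\iota)=1$, since $\theta$ and $\tau_a$ are constant on $C_w$. Therefore
\[
\sigma=K_\kappa\wedge\bigwedge_{a(\iota)=0}\neg R(\iota)\wedge\bigwedge_{a(\iota)=1,\ \iota\ne\kappa}R(K_\iota)\wedge\bigwedge_{a(\iota)=2}\neg R(K_\iota)
\]
holds exactly at the tied points $w$ of colour $\kappa$ with $a_w=a$.

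At these points,
\[
\mathit{top}=\neg\Diamond(\theta\wedge\kappa)\wedge\Box\big(\theta\to\Diamond(\theta\wedge\kappa)\big)
\]
says that $C_w$ is a maximal $\theta$-cluster. Indeed, if it is maximal, the $\theta$-points seen by $w$ are the other points of $C_w$; these see $w$ and do not have colour $\kappa$. If instead some $v\succ w$ satisfies $\theta$, then $w$ sees everything that $v$ sees, and the two conjuncts cannot both hold.

If $C_w$ is not a maximal $\theta$-cluster and $g(w)\le e$, then $g(w)=e$ by~\eqref{eq:join}. So we may take $\rho_{a,\kappa,f}=\sigma\wedge\mathit{top}\wedge\mathit{up}_f$ for $f\neq e$, and $\rho_{a,\kappa,e}=\sigma\wedge(\mathit{top}\to\mathit{up}_e)$.\qed
\end{proof}

\begin{lemma}\label{lem:eta}
There is $\eta_e\in\LK$ such that, in every $\Omega$-image, $w\vDash\eta_e$ iff $h(w)=e$.
\end{lemma}

\begin{proof}
Put $\eta_e=\theta\wedge\neg\Diamond^*\beta$, where $\beta$ is the disjunction of the following formulas:
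\begin{enumerate}
\item $\rho_{a,\kappa,f}$, where $a(\kappa)=1$ and $a\cdot f\ne e$;
\item $\theta\wedge\Box^*\big(\theta\to(\tau_a\wedge\mathit{up}_f\wedge\bigvee S_a)\big)$, where $a$ does not take the value $1$ and $a\cdot f\ne e$;
\item $\tau_a$, where $a\cdot e\ne e$.
\end{enumerate}

Suppose that $h(w)=e$. Then $w\vDash\theta$, and $h(u)=e$ for every $\theta$-point $u\sqsupseteq w$. Let $v\sqsupseteq w$. If a formula of the first kind held at $v$, then $v$ would be a $\theta$-point with $h(v)=a\cdot f\ne e$, by Lemma~\ref{lem:read}. If one of the second kind held, take a maximal $\theta$-cluster $C_u$ with $u\sqsupseteq v$. Its type absorbs $a$ and its colours lie in $S_a$, so $a_u=a$. Also $g(u)=f$, whence $h(u)\ne e$. If one of the third kind held, there would be a $\theta$-point $u\sqsupseteq v$ whose type absorbs $a$, and Lemma~\ref{lem:absorb} would give $a\cdot e=a\cdot[M_u]=[M_u]=e$. Each case is contradictory, so $w\vDash\eta_e$.

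Now suppose that $w\vDash\theta$ and $h(w)\ne e$. Choose $v\sqsupseteq w$ that is $\prec$-maximal with these two properties, and put $a=a_v$ and $f=g(v)$. Then $f\le e$ by~\eqref{eq:join}, and $a\cdot f\ne e$. We show that $\beta$ holds somewhere in $C_v$.
\begin{itemize}
\item If $v\nvDash\tau_a$, then $a$ does not absorb itself, so $a(\kappa)=1$ for some $\kappa$. The $\kappa$-point of $C_v$ is tied and satisfies $\rho_{a,\kappa,f}$.
\item If $v\vDash\tau_a$ and $C_v$ is a maximal $\theta$-cluster, then $a$ absorbs itself, and $v$ satisfies a formula of the second kind.
\item If $v\vDash\tau_a$ and $C_v$ is not a maximal $\theta$-cluster, then $f=e$, and $\tau_a$ is a formula of the third kind.
\end{itemize}
Thus $w\nvDash\eta_e$. This completes the induction on $e$.\qed
\end{proof}

\begin{theorem}\label{thm:finite}
There is $\chi\in\LKE$ that is equivalent to $\varphi$ on every $\Omega$-model which has a morphism onto a finite model.
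\end{theorem}

\begin{proof}
Let $\Phi$ be the finite set consisting of the colours and, for each $e\in H$, of $\eta_e$, $\some\eta_e$ and the formulas $\rho_{a,\kappa,f}$ constructed for $e$. We show that the truth values of $\Phi$ at a point $w$ of an $\Omega$-image $M$ determine the $\approx$-class of $(M,w)$.

They determine the colour $\kappa$ of $w$, the value $e=h(w)$, and whether $w$ is tied with respect to $e$. If it is, they also determine $a_w$ and $g(w)$, and hence the class of $(M_w,w)=(C_w\lhd M_w^+,w)$. If it is not, we claim that
\begin{equation}\label{eq:untied}
(M_w,w)\approx(\bullet\lhd M_w,\bullet),
\end{equation}
where $\bullet$ is an irreflexive point of colour $\kappa$. The class of the right side depends only on $\kappa$ and $e$.

If $a_w(\kappa)=2$, then~\eqref{eq:untied} is an instance of Lemma~\ref{lem:absorb}. Otherwise $w\vDash\tau_{a_w}$ and $a_w$ does not absorb itself. So there is $v\succ w$ such that $h(v)=e$ and $a_v$ absorbs $a_w$, and we may choose $v$ of colour $\kappa$. Then $M_w^+\approx M_v\approx M_w$ by~\eqref{eq:join}, and Lemma~\ref{lem:absorb} gives
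\[
(M_w,w)\approx(C_w\lhd M_v,w)\bis(M_v,v)\bis(\bullet\lhd M_v,\bullet)\approx(\bullet\lhd M_w,\bullet).
\]
So in all cases $\Phi$ determines the class of $(M_w,w)$. By~\eqref{eq:join}, the formulas $\some\eta_e$ determine $[M]$. Finally, $(M,w)\bis(M_w,w)\sqcup M$.

Let $\chi$ be the disjunction of the truth assignments to $\Phi$ realised by pointed $\Omega$-images that are $\approx$-equivalent to a pointed $\Omega$-model of $\varphi$. Let $\pi$ be a morphism from an $\Omega$-model $U$ onto a finite model $M$. Then $(U,u)\approx(M,\pi u)$, so $u$ satisfies $\varphi$ iff $\pi u\vDash\chi$. By Theorem~\ref{thm:sound}, this holds iff $u\vDash\chi$.\qed
\end{proof}

\section{Trees of closures}\label{sec:unravel}

Our next goal is to show that every satisfiable, globally invariant $\MSO$ formula holds in a model with a finite image. Fix a model $M$ on a nonempty space $X$, and let $X^*$ be the set of finite strings over $X$. The construction depends on a parameter $\lambda$, which we will later vary.

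\begin{definition}
Let $\lambda\colon X^*\to X$, and write $B_t=c\{\lambda(t)\}$. The \emph{nodes} are defined inductively: strings of length one are nodes, and if $t$ is a node and $z\notin B_t$ then $tz$ is a node. The \emph{block} of a node $t$ is $D_t=\{ty:y\in B_t\}$, and its \emph{root} is $r(t)=t\lambda(t)$. Let $T_\lambda$ be the union of the blocks. For each node $t$, define $j_t\colon X\to T_\lambda$ by
\[
j_t(z)=\begin{cases}tz&\text{if }z\in B_t,\\ r(tz)&\text{if }z\notin B_t.\end{cases}
\]
A set $V\subseteq T_\lambda$ is open if $j_t^{-1}V$ is a neighbourhood of $y$ whenever $ty\in V$. The point $ty$ has the colour of $y$, and is reflexive iff $y$ is. An open set is \emph{large} if it contains $r(z)$ for every $z\in X$.
\end{definition}

This defines a model. The union $T^t$ of the blocks of all nodes extending $t$, including $t$ itself, is open. Moreover,
\begin{equation}\label{eq:block}
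y\mapsto ty\ \text{ is an isomorphism between the submodels $B_t$ and $D_t$.}
\end{equation}
Indeed, open sets pull back to relatively open sets by definition. Conversely, if $O\subseteq X$ is open then so is $\{ty:y\in O\cap B_t\}\cup(T^t\setminus D_t)$, because its preimage under $j_t$ is $O\cup(X\setminus B_t)$.

The \emph{unravelling} of $M$ is $T_{\lambda_0}$, where $\lambda_0(t)$ is the last letter of $t$. The value at the empty string is irrelevant.

\begin{lemma}\label{lem:unravel}
The map $\pi(ty)=y$ is a morphism from $T_{\lambda_0}$ to $M$, and it maps every large open set onto $M$. If $M$ is a topological space, a $T_0$ space, a frame or a path-finite frame, then so is $T_{\lambda_0}$.
\end{lemma}

\begin{proof}
We have $\pi j_t=\mathrm{id}_X$ and $\pi r(z)=z$; the latter gives surjectivity. For a node $t$ and an open $O\subseteq X$, put
\[
V(t,O)=\{u\in D_t:\pi u\in O\}\cup\{u\in T^t\setminus D_t:\pi u\in O\setminus B_t\}.
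\]
Its preimage under $j_t$ is $O$. Its preimage under $j_s$, for a node $s$ properly extending $t$, is $O\setminus B_t$. As $B_t$ is closed, $V(t,O)$ is open.

The map $\pi$ preserves colours, reflexivity and irreflexivity. So to see that it is a morphism, we check that $ty$ is a limit point of $\pi^{-1}A$ iff $y$ is a limit point of $A$. Suppose that $y$ is one, and let $V\ni ty$ be open. Then $j_t^{-1}V$ contains some $z\in A\setminus\{y\}$, and $j_t(z)\neq ty$ lies in $V\cap\pi^{-1}A$. Suppose instead that $O\ni y$ is open and $O\cap A\subseteq\{y\}$. Since $y\in B_t$, the only point of $V(t,O)$ over $y$ is $ty$. Hence $V(t,O)\cap\pi^{-1}A\subseteq\{ty\}$.

The absence of reflexive points is clearly preserved. Points of different blocks are separated by some $T^t$, so~\eqref{eq:block} shows that $T_0$ is preserved. In a frame, any intersection of neighbourhoods of a point is a neighbourhood of it. So if $M$ is a frame, any intersection of open subsets of $T_{\lambda_0}$ is open.

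For path-finiteness it suffices to show that $\pi$ preserves $\prec$. It preserves $\sqsubseteq$, being a morphism. Suppose that $ty\sqsubseteq sz$ and $z\sqsubseteq y$. Then $sz\in V(t,X)$ and $z\in B_t$, so $s=t$, and $sz\sqsubseteq ty$ by~\eqref{eq:block}.\qed
\end{proof}

Call a function $\lambda$ on $X^*$ \emph{regular} if there is a map $q$ from $X^*$ to a finite set of \emph{states} such that $\lambda(t)$ depends only on $q(t)$, and $q(tz)$ depends only on $q(t)$ and $z$. Even for regular $\lambda$ the blocks may be complicated spaces. They become simple close to their roots.

\begin{lemma}\label{lem:collapse}
If $\lambda$ is regular, then some large open $U\subseteq T_\lambda$ has a morphism onto a finite model.
\end{lemma}

\begin{proof}
Fix a state $q(t)$, and write $x=\lambda(t)$ and $B=B_t$. Partition $X$ into finitely many \emph{cells}, classifying $z\in B$ by its colour and $z\notin B$ by $q(tz)$. There is an open set $O=O_{q(t)}$ containing $x$ such that:
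\begin{enumerate}
\item[(a)] if a cell $E$ meets $O$, then $B\subseteq cE$;
\item[(b)] if $E\subseteq B$ is a cell, then $E\cap O$ has at most one point or is contained in $dE$.
\end{enumerate}
For (a), remove from $X$ the closures of the cells $E$ with $x\notin cE$. For (b), treat the cells $E\subseteq B$ in turn. If there is $y\in E\setminus dE$, choose an open $N$ with $N\cap E=\{y\}$. It contains $x$, because $y\in c\{x\}$, so we may replace $O$ by $O\cap N$. Both conditions persist when $O$ shrinks.

Let $U$ consist of the points $z_0\dots z_n$ of $T_\lambda$ such that $z_{i+1}\in O_{q(z_0\dots z_i)}$ for all $i<n$. If $ty\in U$ then $j_t^{-1}U=O_{q(t)}$, so $U$ is open. It is clearly large. Partition $U$ into finitely many nonempty \emph{fibres}, classifying $ty$ by $q(t)$ and the colour of $y$.

Let $F$ be a fibre and $ty\in U$. We claim that whether $ty\in dF$ depends only on the fibre of $ty$. Note that the set of strings $s$ with $ts\in F\cap T^t$ depends only on $q(t)$. Since $T^t$ is open, it suffices to consider the sets $F\cap D_t$ and $F\cap(T^t\setminus D_t)$. Write $O=O_{q(t)}$.

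Suppose that $F\cap D_t$ is nonempty. Under~\eqref{eq:block} it corresponds to $E\cap O$ for a cell $E\subseteq B_t$, so $ty\in d(F\cap D_t)$ iff $y\in dE$. If $y\notin E$, this holds by (a). If $y\in E$, then by (b) either it holds for all points of $E\cap O$, or $y$ is the only such point. So the answer depends only on $q(t)$ and the colour of $y$.

For the second set, we show that $ty$ is in its derivative iff it is nonempty. This is a consequence of the following statement, in which $t$ and $ts$ range over nodes.
\begin{quote}
If an open set $V\subseteq U$ meets $D_t$ and $F$ meets $D_{ts}$, then $V\cap F$ meets $D_{ts'}$ for some $s'$ of the same length as $s$.
\end{quote}
We use induction on the length of $s$. The set $j_t^{-1}V$ is a neighbourhood of a point of $B_t$, so by (a) it meets every cell that meets $O_{q(t)}$. If $s$ is empty and $tz\in F$, choose $z'\in j_t^{-1}V$ in the cell of $z$; then $tz'\in V\cap F$. If $s=zs_1$, again choose $z'\in j_t^{-1}V$ in the cell of $z$. Then $r(tz')\in V\subseteq U$ and $q(tz')=q(tz)$. So $F$ meets $D_{tz's_1}$, and the induction hypothesis applies to $tz'$. This proves the claim.

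Thus, in the submodel $U$, the derivative of a fibre is a union of fibres. Put $F\sqsubset F'$ iff $F\subseteq dF'$. If $F\sqsubset F'\sqsubset F''$ then $F\subseteq F''\cup dF''$, so $F=F''$ or $F\sqsubset F''$. The fibres therefore form a finite model. Since $d$ preserves finite unions, the quotient map is a morphism.\qed
\end{proof}

To pass from $\lambda_0$ to a regular function we need Rabin's basis theorem for trees with arbitrary structure on the children of a node. For $Y\subseteq X^*$ write $Y_t=\{z\in X:tz\in Y\}$. Let $\MSO_X$ be the monadic logic of $X^*$ with the parent relation and, for every $n$ and every $\mathcal R\subseteq\mathcal P(X)^n$, an atomic formula expressing $(Y^1_t,\dots,Y^n_t)\in\mathcal R$.

The next lemma is proved by the standard automata method; compare~\cite{Wal,ESV}. We include the argument because we need this particular generality. It uses two classical facts. First, in a parity game with finitely many priorities, on a graph of any size, each position is won by one of the players, and each player has a single positional strategy that wins from all of their winning positions~\cite{Zie}. Second, every $\omega$-regular language is recognised by a deterministic parity automaton~\cite{Tho}.

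\begin{lemma}\label{lem:basis}
If a formula $\psi(Y)$ of $\MSO_X$ is satisfied by some subset of $X^*$, then it is satisfied by a subset whose characteristic function is regular.
\end{lemma}

\begin{proof}
View a tuple of sets as a labelling $\ell\colon X^*\to\Sigma$ with $\Sigma$ finite. An automaton has a finite set $Q$ of states with priorities, initial states $I\subseteq Q$, and an arbitrary set $\Delta\subseteq Q\times\Sigma\times Q^X$ of transitions. A run is a map $q\colon X^*\to Q$ that sends the empty string into $I$ and satisfies $(q(t),\ell(t),z\mapsto q(tz))\in\Delta$ for all $t$. It is accepting if every infinite branch satisfies the parity condition.

We show that each formula is recognised by an automaton. Replace individual variables by singletons. It then suffices to have atomic formulas for inclusion, for being a singleton, and for a condition $\mathcal R$ to hold at every element of a set; the parent relation is definable from these. The first two have the usual automata. For the third, let the state at $t$ be $\ell(t)$ and test $\mathcal R$ in the transition. Closure under union and projection is immediate.

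For complementation, consider the acceptance game. At position $(t,q)$ the first player chooses $(q,\ell(t),f)\in\Delta$, and loses if there is no such transition. The second player chooses $z\in X$, and play continues from $(tz,f(z))$. By positional determinacy, $\ell$ is rejected iff the second player has a strategy, given by maps $s_t\colon\Delta\to X$, that wins from all initial positions. For $s\colon\Delta\to X$, $\sigma\in\Sigma$ and $z\in X$, put
\[
G(s,\sigma,z)=\{(q,f(z)):(q,\sigma,f)\in\Delta\text{ and }s(q,\sigma,f)=z\}\subseteq Q\times Q.
\]
The strategy wins iff for every branch $z_0z_1\ldots$, with $t_i=z_0\dots z_{i-1}$, the word $(G(s_{t_i},\ell(t_i),z_i))_{i<\omega}$ has the following property: no infinite path through these relations that starts in $I$ satisfies the parity condition. This property is $\omega$-regular. Take a deterministic parity automaton for it, with transition function $\delta$. The complement is recognised by the tree automaton with the same states, initial state and priorities, and with the transitions $(p,\sigma,z\mapsto\delta(p,G(s,\sigma,z)))$ for all $p$, $\sigma$ and $s$.

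Finally, take an automaton for $\psi$. Consider the game on $Q$ in which, at $q$, the first player chooses any $(q,\sigma,f)\in\Delta$ and the second moves to some $f(z)$. An accepting run gives the first player a winning strategy from some initial state $q_0$. So there is a positional one, $q\mapsto(q,\sigma_q,f_q)$. Starting from $q_0$, put $q(tz)=f_{q(t)}(z)$ and $\ell(t)=\sigma_{q(t)}$. This labelling is regular and accepted.\qed
\end{proof}

\begin{theorem}\label{thm:fmp}
Let $\Omega$ be a standard class and let $\varphi(x)\in\MSO$ be globally invariant over $\Omega$. If $\varphi$ holds at a point of an $\Omega$-model, then it holds at a point of an $\Omega$-model that has a morphism onto a finite model.
\end{theorem}

\begin{proof}
For the two classes of finite spaces there is nothing to prove. Each of the other five is defined by an $\MSO$ sentence, and is closed under unravelling by Lemma~\ref{lem:unravel}. Let $\varphi$ hold at $w$ in an $\Omega$-model $M$ on $X$. Consider the following property of $\lambda\colon X^*\to X$.
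\begin{quote}
$(*)$\quad $T_\lambda$ is an $\Omega$-model, and $\varphi$ holds at $r(w)$ in every large open submodel of $T_\lambda$.
\end{quote}
It holds for $\lambda_0$. Indeed, every large open $U\subseteq T_{\lambda_0}$ is an $\Omega$-model, and $(U,r(w))\bis(M,w)$ by Lemma~\ref{lem:unravel}.

Code $\lambda$ by $\Lambda=\{t\lambda(t):t\in X^*\}$. The codes are the sets $\Lambda$ that omit the empty string and for which each $\Lambda_t$ is a singleton. We check that $(*)$ is an $\MSO_X$ property of $\Lambda$.
\begin{itemize}
\item The set $N$ of nodes and the set $T$ of points are definable. At a node $t$ we require $N_t=X\setminus c\Lambda_t$ and $T_t=c\Lambda_t$, and these are conditions of the form $\mathcal R$.
\item For each $A\subseteq X$, the set of strings ending in a letter of $A$ is definable. This gives the valuation, the reflexive points and $r(w)$. Largeness is expressed using $\Lambda$.
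\item For $V\subseteq T$ let $V^+=V\cup\{s\in N:V_s\cap\Lambda_s\ne\varnothing\}$, so that $V^+_t=j_t^{-1}V$ at each node $t$. Then $V$ is open iff at each node $t$ the set $V_t$ lies in the interior of $V_t^+$. This is again a condition of the form $\mathcal R$.
\end{itemize}
So $\MSO$ formulas about $T_\lambda$ and its submodels translate into $\MSO_X$.

By Lemma~\ref{lem:basis}, some regular code $\Lambda$ satisfies $(*)$. The state at $t$ determines $\Lambda_t$, so the coded function $\lambda$ is regular. The large open set given by Lemma~\ref{lem:collapse} is the required model.\qed
\end{proof}

\section{Expressive completeness}\label{sec:main}

We can now prove the characterisation theorem.

\begin{theorem}\label{thm:main}
Let $\Omega$ be the class of all spaces, topological spaces, $T_0$ topological spaces, weakly transitive frames, path-finite weakly transitive frames, finite weakly transitive frames, or finite topological spaces. Over $\Omega$:
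\begin{enumerate}
\item $\LK$ defines exactly the invariant $\MSO$ properties;
\item $\LKE$ defines exactly the globally invariant $\MSO$ properties.
\end{enumerate}
For the last three classes, both statements also hold with $\FOL$ in place of $\MSO$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sound}, it suffices to translate $\MSO$ formulas that are invariant, or globally invariant, into the corresponding language.

Let $\varphi(x)$ be globally invariant over $\Omega$, and take $\chi\in\LKE$ from Theorem~\ref{thm:finite}. By Theorem~\ref{thm:sound}, $\neg(\varphi\leftrightarrow\chi)$ is a globally invariant $\MSO$ formula. It is false throughout every $\Omega$-model with a finite image, so by Theorem~\ref{thm:fmp} it is unsatisfiable over $\Omega$. This proves the second statement.

Now let $\varphi$ be invariant. Write $\chi$ as a Boolean combination of $\LK$-formulas and formulas $\some\psi_1,\dots,\some\psi_n$ with $\psi_i\in\LK$. By taking a finite disjoint union, we find an $\Omega$-model $N$ in which each $\psi_i$ that is satisfiable over $\Omega$ holds somewhere. Obtain $\chi'\in\LK$ from $\chi$ by replacing $\some\psi_i$ with $\top$ if $\psi_i$ is satisfiable over $\Omega$, and with $\neg\top$ otherwise. For every $\Omega$-model $M$, the formulas $\varphi$, $\chi$ and $\chi'$ agree on $M\sqcup N$. Both $\varphi$ and $\chi'$ are invariant, so they agree on $M$.\qed
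\end{proof}

Formulas of $\mathcal L_\mu$ are invariant~\cite{BBF} and $\MSO$-definable, so they are expressible in $\LK$. We next show that this inclusion is strict over each standard class, and that the gap cannot be closed by finitely many new operators.

An \emph{$m$-ary connective} is any property $F$ of pointed models with atoms $p_1,\dots,p_m$. The formula $F(\varphi_1,\dots,\varphi_m)$ is evaluated by interpreting $p_i$ as $\val{\varphi_i}$. Let $\mathcal L_m$ be the language built from the atoms using all $\mathcal L_\mu$-definable connectives, of any arity, and all bisimulation-invariant connectives of arity at most $m$. The latter need not be definable in any logic. The models below develop the chains of clusters used in~\cite{FP} to separate $\mathcal L_\mu$ from invariant $\FOL$.

\begin{theorem}\label{thm:arity}
For each $m\ge1$ there is a knot that is not equivalent to a formula of $\mathcal L_m$ over any standard class.
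\end{theorem}

\begin{proof}
Let $n=2^m$, and take enough atoms to have distinct colours $\kappa_0,\dots,\kappa_{n+1}$. For $i\le n$, let $B_i$ be the irreflexive cluster with one point of colour $\kappa_i$ and two points of each of the other $n+1$ colours. Let $A$ be $B_0$ without its points of colour $\kappa_{n+1}$. Put $W=B_0\lhd\dots\lhd B_n$, and let $W^l$ be the $\lhd$-sum of $l$ copies of $W$. None of these clusters has all the colours doubled. Hence, for every $l$, the formula
\[
\xi=\knot(\kappa_0;\{\kappa_1,\dots,\kappa_{n+1}\})
\]
holds at the lowest $\kappa_0$-point of $B_0\lhd W^l$ and fails at the lowest $\kappa_0$-point of $A\lhd W^l$.

Let $Z$ range over finite $\lhd$-sums of copies of $A,B_0,\dots,B_n$. Call a formula \emph{stable at $l$} if its truth in $Z\lhd W^l$ at a point of $Z$ depends only on the colour of that point, and not otherwise on the point or on $Z$. Stability at $l$ implies stability at $l+1$, and $\xi$ is stable at no $l$. We show by induction that every formula of $\mathcal L_m$ is stable at some $l$.

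The main theorem of~\cite{FP} says that over weakly transitive frames every formula of $\mathcal L_\mu$ is expressible using Booleans, $\Diamond$, and the connectives
\[
\btangle\Gamma=\nu x.\bigvee_{\varphi\in\Gamma}\Big(\Diamond^*(\varphi\wedge x)\wedge\bigwedge_{\psi\in\Gamma\setminus\{\varphi\}}\Diamond(\psi\wedge x)\Big),
\]
where $\Gamma$ is a finite multiset. Atoms and Booleans are immediate, and $\Diamond$ is a unary invariant connective. So two cases remain. In each, suppose that the arguments are stable at $l$, and consider $Z\lhd W\lhd W^l$.

For $F(\varphi_1,\dots,\varphi_m)$, recolour each point by the truth values of the $\varphi_i$. On $Z\lhd W$ the new colour is a function of the old one. Two of $\kappa_0,\dots,\kappa_n$, say $\kappa_i$ and $\kappa_j$, receive the same new colour. Then every new colour occurring in $Z\lhd W$ is doubled in the copy of $B_i$ in $W$. By Lemma~\ref{lem:absorb}, in the recoloured model each point of $Z$ is bisimilar to the points of that copy with the same old colour. The recoloured model from that copy upwards does not depend on $Z$. So the formula is stable at $l+1$.

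For $\btangle\Gamma$, observe that if it holds at $v$ and $w\prec v$, then it holds at $w$. So if it holds somewhere in $W^{l+1}$, it holds throughout $Z$. Conversely, suppose that it holds somewhere in $Z$, and let $C$ be the highest cluster meeting its extension $S$. Then $S\cap C$ is a nonempty post-fixed point of the defining operator. If $C$ lies in $Z$, it has a colour-preserving embedding into a cluster of the displayed copy of $W$. This embedding preserves the arguments, so it sends $S\cap C$ to a post-fixed point. In either case $\btangle\Gamma$ holds somewhere in $W^{l+1}$. So it is stable at $l+1$.

Thus each formula of $\mathcal L_m$ differs from $\xi$ on some $Z\lhd W^l$. These are finite topological spaces, so this settles all standard classes except that of $T_0$ spaces. For the latter, each of our clusters is globally bisimilar to a model on $\operatorname{Spec}\mathbb Z$: give the generic point the colour that occurs once, and divide the primes into infinite sets, one for each doubled colour. By Lemma~\ref{lem:sums}, $Z\lhd W^l$ is globally bisimilar to a $T_0$ model. As $\xi$ and the formulas of $\mathcal L_m$ are invariant, the result follows.\qed
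\end{proof}

Finally, the additional expressive power does not raise the complexity of satisfiability. We use final points, as in~\cite{BBF,FP}, followed by a recursion on sums of frames of the kind studied in~\cite{Sha}.

\begin{theorem}\label{thm:pspace}
A formula of $\LKE$ that is satisfiable in some space is satisfiable in a finite topological space. Satisfiability is \textsc{PSpace}-complete for both $\LK$ and $\LKE$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:sound} and~\ref{thm:fmp}, a satisfiable $\chi$ has a finite model $M$. Replacing each reflexive point by two irreflexive points of the same colour and cluster gives a globally bisimilar model, so we may assume that $M$ is irreflexive. Hardness follows from Ladner's theorem that every normal modal logic between $\sf K$ and $\sf S4$ is \textsc{PSpace}-hard~\cite{Lad}.

Let $\Sigma$ consist of the subformulas of $\chi$ and the tangles that guard its knots, and let $n=|\Sigma|$. Call a cluster \emph{final} if, for some $\psi\in\Sigma$, it contains a $\psi$-point and no $\psi$-point lies strictly above it. Form a submodel $M'$ by keeping, in each final cluster and for each $\psi\in\Sigma$, two $\psi$-points, or all of them if there are fewer. Its clusters have at most $2n$ points, and its chains have at most $n$ clusters.

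By induction, formulas of $\Sigma$ have the same truth values in $M'$ as in $M$. A witness for $\Diamond\psi$ or $\ret\psi$ in the cluster of a retained point can be replaced by a retained witness. Any other witness for $\Diamond\psi$, and any witness for $\some\psi$, can be moved up to a final cluster. For $\tangle\Gamma$, the witnessing cluster found in the proof of Lemma~\ref{lem:tangle} is final, and doubled formulas remain doubled in it. Conversely, all witnesses in $M'$ are witnesses in $M$. A knot is a Boolean combination of conditions already covered. So $\chi$ holds somewhere in $M'$.

The algorithm first guesses the truth values of the formulas $\some\psi\in\Sigma$ and treats them as constants. With this convention, let $\Sigma(N)$ be the set of formulas of $\Sigma$ that hold somewhere in a finite model $N$. For a cluster $C$, the set $\Sigma(C\lhd N)$ is computable in polynomial time from $C$ and $\Sigma(N)$, by Lemma~\ref{lem:tangle}. Also, $\Sigma(N)$ is the union of at most $n$ of the sets $\Sigma(C_w\lhd N_w^+)$.

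To verify a set $\Theta\subseteq\Sigma$ at level $i>0$, guess at most $n$ pairs $(C_j,\Theta_j)$, where $C_j$ is an irreflexive cluster with at most $2n$ points and $\Theta_j\subseteq\Sigma$. Check that $\Theta$ is the union of the sets computed from these pairs, and verify each $\Theta_j$ in turn at level $i-1$. At level $0$ accept only $\varnothing$. Every accepted set has the form $\Sigma(N)$, with $N=\bigsqcup_j(C_j\lhd N_j)$, and for the correct initial guesses $\Sigma(M')$ is accepted at level $n$.

The algorithm accepts if it verifies at level $n$ some $\Theta\ni\chi$ such that each $\some\psi$ was guessed true iff $\psi\in\Theta$. By induction on formulas, this last condition makes the guesses correct. The recursion uses polynomial space, and Savitch's theorem removes the nondeterminism.\qed
\end{proof}

\section{Conclusion}

Tangles and knots express every bisimulation-invariant monadic property of topological spaces and weakly transitive frames, and on finite and path-finite frames all these properties are first order. This answers the question of~\cite{FP} and confirms that the missing ingredient is hybrid in nature. Only a guarded return to the point of evaluation is needed, and allowing it keeps the finite model property and \textsc{PSpace} satisfiability.

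We have not given an axiomatisation of knot logic. It would be interesting to obtain one by extending the calculus for the tangled derivative in~\cite{GH}. It also remains to determine whether knots allow substantially shorter translations of the $\mu$-calculus than $\btangle$ does.

\end{document}
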